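\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\ee}{e^+e^-}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\fp}{\mathop{\rm f.p.}}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}

\begin{document}

\title{\bf The Milan factor for partons of arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate analytically the two-loop coefficient of the $1/Q$ correction to the energy flow around any number of outgoing hard partons of arbitrary mass. The quark-pair, gluon-pair and virtual diagrams are all included. For massless partons we recover Smye's closed form for the Milan factor. For massive partons the correction is not a common factor times a single radiation pattern, and no treatment of the virtual diagrams that yields the standard massless value can make it so. We apply the result to the mean $C$-parameter in heavy-quark production, obtaining the abelian term in closed form at all velocities and the complete term linear in the quark mass. We also show that the virtual term depends on its dispersive representation even when the coupling scheme is fixed. Two natural choices give $1.49$ and $0.39$ for the massless Milan factor.
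\end{abstract}

\section{Introduction}

Event shapes receive non-perturbative corrections of order $1/Q$, which must be understood if these observables are to give a precise value of $\as$. In the dispersive approach \cite{dmw} the corrections are read off from the non-analytic dependence of an observable on a small gluon virtuality $m^2$, and are proportional to one moment $\cA_1$ of the coupling in the infra-red.

Event shapes resolve the decay of the virtual gluon \cite{ns}, so their coefficients need a two-loop calculation. For massless quarks the outcome is a common multiplier, the Milan factor $\cM$ \cite{mf}. Its abelian part was found analytically in \cite{dms}. Smye \cite{smye} calculated the non-abelian real emission for the $C$-parameter and, taking the virtual term from \cite{mf}, gave $\cM$ in closed form. The same factor is applied to each colour dipole of a massless multi-jet event \cite{bdmz}, and this factorisation has been established in the abelian theory \cite{caola}. More recently the massless correction has been shown to carry an anomalous dimension \cite{dh,anom}.

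Less is known for heavy quarks. Tr\'ocs\'anyi \cite{tro} calculated their $1/Q$ corrections with a massive gluon and multiplied by the massless Milan factor. He pointed out that a two-loop calculation would alter the mass-dependent terms, and left that calculation open. The large-$\beta_0$ analysis of \cite{gm} also treats the gluon inclusively. The two-loop soft currents for massive partons are known \cite{cg1,cg2,czakon}, and have been integrated inclusively to define a soft coupling \cite{bason}. To our knowledge their non-inclusive $1/Q$ coefficient has not been calculated, even in the abelian limit.

Here we calculate it for arbitrary masses and directions of the hard partons. The main result is equation (\ref{total}), whose three ingredients are given in closed form by (\ref{Lq}), (\ref{Lg}) and (\ref{Lv0}). The Milan factor of \cite{smye} is its massless limit. We work within the dispersive approach and at fixed order, as in \cite{mf,smye}. The real-emission coefficients are unambiguous. The virtual coefficient depends on a prescription, and we show that this is already true of the number $1.49$.

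Section \ref{known} collects the results we need. The calculation is in section \ref{calc}, and section \ref{heavy} applies it to heavy quarks. Section \ref{disc} discusses what the results do and do not establish. The longer integrals are in three appendices.

\section{Existing results}\label{known}

\subsection{The $C$-parameter and the energy flow}

We use the definition
\begin{equation}
C=\frac{3}{2Q^2}\sum_{i,j}|{\bf p}_i||{\bf p}_j|\sin^2\theta_{ij}\,,\qquad Q=\sum_i|{\bf p}_i|\,,
\end{equation}
which vanishes at Born level whatever the quark mass. Let $\cE(\bn)$ be the energy per unit solid angle carried by soft massless partons, and let $\theta$ be the angle between $\bn$ and the quark axis. Recoil enters $C$ only at second order in the soft momenta, so
\begin{equation}\label{CE}
C=\frac3Q\int d\Omega\,\sin^2\theta\;\cE(\bn)\,.
\end{equation}
Any observable linear in the soft momenta is a similar weighted integral. It is therefore enough to find the power correction $\delta\cE$.

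\subsection{The Milan factor}

Write the two-loop contribution as an integral over the invariant mass $m$ of the two secondary partons. A term of the form $\as^2\int dm$ is converted into a power correction by the replacement \cite{dmw,mf}
\begin{equation}\label{rule}
\frac{C_F\beta_0}{4\pi}\int dm\;\as^2(m^2)\;\longrightarrow\;\cA_1\,,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43T_Rn_f\,.
\end{equation}
For massless quarks this gives $\delta\langle C\rangle=12\,\cM\cA_1/Q$, where $\cM=\cM_{\rm real}+\cM_{\rm virt}$ and \cite{smye}
\begin{equation}\label{smye}
\cM_{\rm real}=\frac{(256\pi-35\pi^2)C_A-10\pi^2T_Rn_f}{64\beta_0}\,,\qquad
\cM_{\rm virt}=-\frac{2\pi(1-\ln2)C_A}{\beta_0}\,.
\end{equation}
For $n_f=3$ the sum is $1.49$.

We use the standard power counting. At fixed $m\ll Q$ the pair may be hard and collinear, or one parton may be hard and the other have energy $m^2/Q$. These regions expand in $m^2/Q^2$, up to logarithms. A term linear in $m$ arises only when both energies are of order $m$. It is given by the soft matrix elements, with the power divergences that belong to the other regions discarded \cite{bs}. The exact calculation of \cite{smye} confirms this for massless quarks.

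\section{Energy flow from two soft partons}\label{calc}

\subsection{Kinematics}

We adapt the light-cone coordinates to the detector and not to the jets, as is done for energy correlators and non-global logarithms \cite{map}. Let $z=(1,\bn)$, and write $p=(p^+,{\bf p}_\perp,p^-)$ with $p^+=z\cdot p$ and $p^2=2p^+p^--{\bf p}_\perp^2$. Soft currents are unchanged by rescaling the hard momenta, so we take
\begin{equation}
p_i=\left(1,\bx_i,\tfrac12(\bx_i^2+a_i)\right).
\end{equation}
The two-loop soft factors are sums over dipoles \cite{cg1,czakon}. For the dipole $(1,2)$ put $\bx=\bx_1-\bx_2$ and $x=|\bx|$. In terms of the unscaled momenta, the invariants are
\begin{equation}\label{inv}
a_i=\rho_i^2=\frac{p_i^2}{(z\cdot p_i)^2}\,,\qquad
X=\frac{2\,p_1\cdot p_2}{(z\cdot p_1)(z\cdot p_2)}=x^2+a_1+a_2\,.
\end{equation}
Within a dipole, $(i,j)$ stands for $(1,2)$ or $(2,1)$, and $\sum_j$ runs over these two choices. We also define
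\begin{equation}
b_j=x^2+a_i-a_j\,,\qquad \tau=\tfrac12X-x^2\,.
\end{equation}
The one-gluon eikonal factor at energy $\omega$ is $x^2/\omega^2$.

The detected parton has momentum $k_1=\omega z$ and its partner has $k_2=\kappa(1,\by,\frac12\by^2)$. Then $m^2=2\omega\kappa$. Introduce
\begin{equation}
t=s^2=\frac{2\omega}{\kappa}\,,\qquad \br_i=\bx_i-\by\,,\qquad D_i=\br_i^2+a_i\,,\qquad B_i=D_i+t\,.
\end{equation}
The scalar products are
\begin{equation}
p_i\cdot k_1=\tfrac12\kappa t\,,\qquad p_i\cdot k_2=\tfrac12\kappa D_i\,,\qquad p_i\cdot(k_1+k_2)=\tfrac12\kappa B_i\,.
\end{equation}

We write the squared matrix element of a dipole as $g^4(-\bT_1\cdot\bT_2)\,w(t,\by)/m^4$. The phase space, weighted by the energy $\omega$, is
\begin{equation}\label{ps}
\frac{\omega^2d\omega}{2(2\pi)^3}\,\frac{\kappa\,d\kappa\,d^2y}{2(2\pi)^3}=\frac{m^4\,dm\,ds\,d^2y}{16(2\pi)^6}\,.
\end{equation}
The dipole therefore contributes $(-\bT_1\cdot\bT_2)(\as^2/64\pi^4)\int dm\,L$ to $\cE$, where
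\begin{equation}\label{Ldef}
L=\fp\int_0^\infty ds\int d^2y\,\big[w(t,\by)-w(0,\by)\big]\,.
\end{equation}
The finite part means that we integrate up to $s=S$ and drop the terms $S$ and $S\ln S$. Powers of $t$ have zero finite part, so the subtraction serves only to make the $\by$ integral converge. Independent emission of two gluons gives a $t$-independent $w$ and does not contribute.

We write $\simeq$ for equality up to terms whose $\by$ integral is a polynomial in $t$. The basic integrals are
\begin{equation}\label{basic}
\fp\int_0^\infty\frac{t^n\,ds}{t+c}=\frac\pi2(-1)^nc^{\,n-1/2}\,,\qquad
\fp\int_0^\infty ds\,\ln(t+c)=\pi\sqrt c\,.
\end{equation}
With one Feynman parameter it follows that
\begin{equation}\label{BB}
\fp\int_0^\infty ds\int\frac{t^n\,d^2y}{B_1B_2}=\frac{\pi^2}{2}(-1)^n\Phi_n\,,
\end{equation}
where the elementary functions $\Phi_n$ are
\begin{equation}
\Phi_n=\int_0^1d\alpha\,\Delta_j^{\,n-1/2}\,,\qquad
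\Delta_j=\alpha(1-\alpha)x^2+\alpha a_j+(1-\alpha)a_i\,.
\end{equation}
For massless partons $\Phi_0=\pi/x$, $\Phi_1=\pi x/8$ and $\Phi_2=3\pi x^3/128$.

\subsection{Abelian splitting}

The squared amplitude for a quark pair is $g^4T_R\,{\rm Tr}[k\!\!\!/_1J\!\!\!/\,k\!\!\!/_2J\!\!\!/]/m^4$ times the dipole colour factor, where $J$ is the eikonal current at momentum $k_1+k_2$. Either member of the pair may be detected. The coefficient of $T_Rn_f$ in $w$ is thus
\begin{equation}\label{wq}
w_q=16t\left(\frac{\br_1}{B_1}-\frac{\br_2}{B_2}\right)^2
=16t\left[\frac{X+2t}{B_1B_2}-\sum_j\frac{a_j+t}{B_j^2}\right].
\end{equation}
The last sum integrates over $\by$ to a constant, and so
\begin{equation}\label{Lq}
L_q=8\pi^2\,(2\Phi_2-X\Phi_1)\,.
\end{equation}

\subsection{Non-abelian splitting}

The two-gluon current \cite{cg1}, which holds for massive as well as massless partons, is
\begin{align}
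J^{\mu\nu}_{ab}={}&\tfrac12\{J_a^\mu(k_1),J_b^\nu(k_2)\}+if_{abc}\sum_iT_i^c\bigg\{\frac{p_i^\mu k_1^\nu-p_i^\nu k_2^\mu}{k_1\cdot k_2\;p_i\cdot(k_1+k_2)}\nonumber\\
&-\frac{p_i\cdot(k_1-k_2)}{2p_i\cdot(k_1+k_2)}\left[\frac{p_i^\mu p_i^\nu}{p_i\cdot k_1\,p_i\cdot k_2}+\frac{g^{\mu\nu}}{k_1\cdot k_2}\right]\bigg\}\,,
\end{align}
with $J_a^\mu(k)=\sum_iT_i^ap_i^\mu/p_i\cdot k$. For both gluons choose polarisations $\varepsilon\cdot p=({\bf p}_\perp-p^+\by)\cdot{\bf e}$, where ${\bf e}$ is a transverse unit vector. These are orthogonal to both $k_1$ and $k_2$. The expression in braces then reduces to $(t-D_i)(\delta^{kl}-2r_i^kr_i^l/D_i)/(m^2B_i)$, where $k,l$ are the transverse indices of the two gluons.

The dipole function can be read off from a colour-singlet $q\bar q$ pair. Its amplitude is $(t^at^bA_{12}+t^bt^aA_{21})/m^2$, with
\begin{equation}
A_{12}^{kl}=U^{kl}-\frac{4x^kr_2^l}{D_2}\,,\qquad A_{21}^{kl}=-U^{kl}+\frac{4x^kr_1^l}{D_1}\,,
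\end{equation}
\begin{equation}
U^{kl}=\frac{4r_1^kr_1^l+2t\,\delta^{kl}}{B_1}-\frac{4r_2^kr_2^l+2t\,\delta^{kl}}{B_2}\,.
\end{equation}
The colour sum gives $C_F^2(A_{12}+A_{21})^2-C_FC_A\,A_{12}\cdot A_{21}$. The symmetry factor $1/2!$ cancels against the choice of detected gluon. The coefficient of $C_A$ in $w$ is therefore
\begin{equation}\label{wg}
w_g=U\cdot U-4\,\bx\cdot U\cdot\left(\frac{\br_1}{D_1}+\frac{\br_2}{D_2}\right)+\frac{16x^2\,\br_1\cdot\br_2}{D_1D_2}\,.
\end{equation}
We integrate this in appendix \ref{appA}, and find
\begin{align}\label{Lg}
L_g=\pi^2\Big\{&-4X^2\Phi_0+8(2X-a_1-a_2)\Phi_1-8\Phi_2\nonumber\\
&+\sum_j\big[4\rho_j(3a_j-2a_i)+8x^2\Psi_j\big]\Big\}\,,
\end{align}
where $\Psi_j$ is the elliptic integral
\begin{equation}
\Psi_j=\int_0^1d\alpha\,\frac{a_i-\tau\alpha}{\sqrt{\alpha\Delta_j}}\,.
\end{equation}

There are three checks.
\begin{enumerate}
\item For massless partons $\Psi_j=x$, so that
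\begin{equation}\label{massless}
L_g=\frac{\pi}{16}(256\pi-35\pi^2)\,x^3\,,\qquad L_q=-\frac{\pi}{16}\,10\pi^2x^3\,.
\end{equation}
These are the two coefficients in $\cM_{\rm real}$.

\item On the axis of a massive dipole $x=0$, and (\ref{Lq}) and (\ref{Lg}) give
\begin{equation}\label{axis}
L_g=\frac{23}{4}L_q=\frac{92\pi^2}{15}\,\frac{(\rho_1-\rho_2)^2(\rho_1^2+3\rho_1\rho_2+\rho_2^2)}{\rho_1+\rho_2}\,.
\end{equation}
The ratio can be found independently. At $x=0$ the integrands are $(1/B_1-1/B_2)^2$ times $16r^4+16r^2t+8t^2$ for gluons and $16r^2t$ for quarks. Regard $(\br,s)$ as a three-vector of length $R$, so that $B_i=R^2+a_i$. The angular averages of the two polynomials are $184R^4/15$ and $32R^4/15$.

\item Terms linear in a small mass cancel. As $\rho_2\to0$ the $\Phi_0$, $\Psi_2$ and algebraic terms of (\ref{Lg}) contribute $8\pi^2\rho_2$ times $X$, $-x^2$ and $-a_1$ respectively, and these sum to zero at $a_2=0$.
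\end{enumerate}

\subsection{Virtual contribution}

A virtual diagram has no pair mass, but there is a natural substitute. If $k_1$ is the real gluon and $l$ the loop momentum, take
\begin{equation}\label{mvirt}
m^2=2|k_1\cdot l|\,.
\end{equation}
This is unchanged by $l\to-l$ and by $l\to l\pm k_1$. It is therefore independent of the momentum routing, and the Ward identity holds at each value of $m^2$.

In appendix \ref{appB} we bring the interference of the one-loop and tree currents to the form (\ref{ps}). The coefficient of $C_A$ is $w_v(t,\by)-w_v(0,\by)$, with
\begin{equation}\label{wv}
w_v=8\,{\rm Re}\sum_j\frac{Xx^2D_j-\frac12Xt\,(A+b_i)-x^2t^2}{D_j\,(t-D_j+i0)(t+A+i0)}\,,\qquad A=D_i-D_j\,.
\end{equation}
As $t\to\infty$ the difference tends to $-16x^2\,\br_1\cdot\br_2/D_1D_2$. This cancels the corresponding limit of (\ref{wg}), as it must when the undetected gluon is soft.

Let $\lambda=X^2-4a_1a_2$. Let $K_j,E_j$ be the complete elliptic integrals of modulus $k_j$, where $k_j^2=\frac12(1+b_j/\sqrt\lambda)$, and let $K_j',E_j'$ be those of the complementary modulus. The integral of (\ref{wv}) is
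\begin{equation}\label{Lv0}
L_v^{(0)}=-4\pi^2\sum_j\Big[\frac{Xb_i}{\lambda^{1/4}}(K_j+K_j')+2\tau\lambda^{1/4}(K_j-2E_j-K_j'+2E_j')\Big]\,.
\end{equation}
The virtual diagrams thus contain a term linear in $m$, although their phase space is unrestricted. This is the possibility raised in \cite{smye}.

There is also an absorptive term proportional to $f^{abc}T_i^aT_j^bT_k^c$ \cite{cg2}. It vanishes for up to three hard partons. For more partons it has zero expectation value whenever the colour components of the hard amplitude are relatively real. We do not include it.

\subsection{Choice of dispersive representation}\label{choice}

For massless partons (\ref{Lv0}) equals $-16\pi^2x^3$, which does not correspond to $\cM_{\rm virt}$ in (\ref{smye}). To see why, write the $\by$ integral of a massless virtual term as $8\pi x^2h(\xi)$, with $\xi=x^2/t=m^2/k_\perp^2$. Here $k_\perp$ is the transverse momentum of the real gluon in the dipole frame.

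The correction to the one-gluon rate is proportional to $\int h\,d\xi/\xi$. The power correction is a different moment,
\begin{equation}\label{Mh}
\cM_{\rm virt}=\frac{C_A}{\beta_0}\,\fp\int_0^\infty\frac{d\xi}{\xi^{3/2}}\,h(\xi)\,.
\end{equation}
Perturbation theory fixes the behaviour $h\to2\ln\xi$ at small $\xi$. Once a coupling scheme is chosen it also fixes the integral $\int h\,d\xi/\xi$. It does not fix (\ref{Mh}).

Three examples follow. The function $h_0$ comes from (\ref{wv}). The function $h_\perp$ is that of \cite{mf}. It was chosen to cancel the logarithmic part of the inclusive pair rate,
\begin{equation}
\frac{dk_\perp^2\,dm^2}{m^2(k_\perp^2+m^2)}\,\ln\frac{k_\perp^2(k_\perp^2+m^2)}{m^4}\,,
\end{equation}
at fixed transverse momentum of the pair. The function $h_T$ cancels the same expression at fixed transverse mass.

\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{lccr}
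\hline
 & $\int_\delta^\infty h\,d\xi/\xi+\ln^2\delta$ & $\beta_0\cM_{\rm virt}/C_A$ & $\cM$\\ \hline
$h_\perp=-\dfrac{1}{1+\xi}\ln\dfrac{1+\xi}{\xi^2}$ & $\pi^2/6$ & $-2\pi(1-\ln2)$ & $1.49$\\
$h_T=-\Theta(1-\xi)\ln\dfrac{1-\xi}{\xi^2}$ & $\pi^2/6$ & $-8+4\ln2$ & $0.39$\\
$h_0=-2\ln(1+1/\xi)$ & $-\pi^2/3$ & $-4\pi$ & $-2.06$\\ \hline
\end{tabular}
\end{center}

\noindent
The second column is evaluated as $\delta\to0$, and the last is for $n_f=3$.

The first two lines give identical two-loop cross sections in the same coupling scheme, that of \cite{cmw}. This agrees with the known two-loop equality of the soft couplings defined at fixed transverse momentum and at fixed transverse mass \cite{cfg}. Every combination $(1-\sigma)h_\perp+\sigma h_T$ has the same property, and gives $\cM=1.49-1.10\,\sigma$. Hence any value of $\cM$ is compatible with two-loop QCD. A mismatch function of this kind does appear in \cite{mf}, but only its integral is retained there, and that is absorbed into the coupling.

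To keep the customary meaning of $\cA_1$ we adopt a representation that reduces to $h_\perp$ for massless partons. For every dipole we add
\begin{equation}
8\pi x^2\,\big[h_\perp(x^2/t)-h_0(x^2/t)\big]
\end{equation}
to the $\by$ integral of (\ref{wv}). Integrated over $\ln m^2$ at fixed $\omega$, this is $4\pi^3x^2$, a fixed multiple of the one-gluon pattern. It is therefore compensated, for all masses, by one constant shift of the coupling scheme. The endpoint terms at $m=0$ that complete the definition of the coupling come from $D_i\sim t\gg X$, where the masses drop out. The virtual coefficient becomes
\begin{equation}\label{Lv}
L_v=L_v^{(0)}+8\pi^2(1+\ln2)\,x^3\,.
\end{equation}

\subsection{Total contribution}

Applying (\ref{rule}) and summing over dipoles, we obtain
\begin{equation}\label{total}
\boxed{\;\delta\cE(\bn)=\frac{\cA_1}{16\pi^3\beta_0C_F}\sum_{i<j}(-\bT_i\cdot\bT_j)\,\cL_{ij}\,,\qquad
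\cL=C_A(L_g+L_v)+T_Rn_fL_q\;}
\end{equation}
with the invariants (\ref{inv}) evaluated for each dipole. We note the following.
\begin{enumerate}
\item For a massless dipole $\cL=4\pi\beta_0\cM\,x^3$, with $\cM$ given by (\ref{smye}). This is the dipole formula of \cite{bdmz,caola}. For two jets $x=2/\sin\theta$, and (\ref{CE}) gives $12\cM\cA_1/Q$.

\item On the axis of a massive dipole the tree current vanishes. The virtual term is an interference with that current, so it vanishes there in any representation. By (\ref{axis}), $\cL$ is then proportional to $23C_A+4T_Rn_f$. The power correction is non-zero at the centre of the dead cone. In the abelian limit its sign there is opposite to that for a massless dipole.

\item If the two-loop effects were a common factor multiplying one radiation pattern, the ratio of the $C_A$ term to the $T_Rn_f$ term would not depend on the kinematics. This ratio is $23/4$ on the axis. In the massless limit, for any prescription that reproduces (\ref{smye}), it is
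\begin{equation}
\frac{35\pi-128(1+\ln2)}{10\pi}\approx-3.40\,.
\end{equation}
No such prescription can therefore give a universal Milan factor for massive partons.
\end{enumerate}

\section{$C$-parameter from $\ee\to Q\bar Q$}\label{heavy}

Let the quarks have mass $M$ and fixed velocity $v=\tanh\eta$, and let $W$ be the collision energy. Then $Q=vW$, and $e^{-\eta}=M/W+{\cal O}(M^3/W^3)$.

Let $Y$ be the rapidity of $\bn$. The function $\cL$ is homogeneous of degree $-3$ in $z$, so we may rescale $z$ to have unit transverse component. We can then take
\begin{equation}\label{circle}
x_{1,2}=\tanh(Y\mp\eta)\,,\qquad \rho_{1,2}=\sech(Y\mp\eta)\,,\qquad x=x_2-x_1\,.
\end{equation}
The transverse energy per unit rapidity is $\cA_1\cL(Y)/8\pi^2\beta_0$. This determines the correction to any two-jet observable that is linear in the soft momenta. For the $C$-parameter,
\begin{equation}\label{Mv}
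\delta\langle C\rangle=12\,\cM(v)\,\frac{\cA_1}{Q}\,,\qquad
\cM(v)=\frac1{32\pi^2\beta_0}\int_{-\infty}^\infty\frac{dY}{\cosh Y}\,\cL(Y)\,.
\end{equation}

\subsection{Abelian term}

The $n_f$ part of $\cM(v)$ is $-(4T_Rn_f/3\beta_0)\,\cM_{\rm ab}(v)$. Appendix \ref{appC} gives
\begin{align}\label{Mab}
\cM_{\rm ab}(v)=\frac{3}{8\sinh2\eta}\bigg[&\Big(2+\frac52\sinh^2\eta\Big)\int_0^\eta\frac{u\,du}{\sinh u}-\frac{11}2\sinh\eta\nonumber\\
&+\frac52\,\eta\cosh\eta+\frac{3(\eta\coth\eta-1)}{\sinh\eta}\bigg]\,.
\end{align}
In the large-$n_f$ limit the replacement (\ref{rule}) follows from summing fermion loops, and no choice of virtual representation is involved. Equation (\ref{Mab}) is then the exact coefficient of the leading renormalon. Its limits are
\begin{equation}
\cM_{\rm ab}=\frac7{15}v^2+{\cal O}(v^4)\,,\qquad
\cM_{\rm ab}=\frac{15\pi^2}{128}-3e^{-\eta}+{\cal O}(e^{-2\eta})\,.
\end{equation}
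The constant $15\pi^2/128$ is the massless result of \cite{dms}.

\subsection{Term linear in the quark mass}

For $M\ll W$ the leading mass effect comes from the two dead cones, and its coefficient can be found in closed form for all the diagrams. From appendix \ref{appC},
\begin{equation}\label{slope}
\cM(v)=\cM+\frac{M}{W}\,\frac{4T_Rn_f-\frac{47}{3}C_A+c_vC_A}{\beta_0}+{\cal O}\Big(\frac{M^2}{W^2}\ln\frac WM\Big)\,.
\end{equation}
The terms $4T_Rn_f$ and $-\frac{47}3C_A$ come from real emission. The virtual term, in the representation (\ref{Lv}), is
\begin{equation}\label{cv}
c_v=\frac{29}{3}+\frac{3\pi^2}{4}+6G-\frac{15\pi}{2}(1+\ln2)\approx-17.33\,,
\end{equation}
where $G$ is Catalan's constant.

For $n_f=3$ this gives $\cM(v)\approx1.49-10.3\,M/W$. For $b$ quarks on the $Z$ peak the linear term is about a third of the massless value. If we had instead multiplied the massless-gluon pattern $x^3$ by a constant Milan factor, we would have found $1.49\,(1-\frac{15}{4}M/W)\approx1.49-5.6\,M/W$.

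\section{Discussion}\label{disc}

We have extended the analytic two-loop coefficient of the $1/Q$ correction from massless quarks to hard partons of arbitrary mass. This supplies the calculation left open in \cite{tro}. The same formulae cover heavy--light dipoles, and so apply to events with a hard gluon.

The results do not all have the same status. The functions $L_q$ and $L_g$ are properties of the two-loop soft matrix elements, and $L_q$ fixes the large-$n_f$ renormalon exactly. The function $L_v^{(0)}$ is an exact property of the virtual diagrams in the variable (\ref{mvirt}). Converting the non-abelian terms into a power correction relies on (\ref{rule}), which for these diagrams is an assumption of the dispersive approach.

Smye \cite{smye} asked whether the non-abelian diagrams that are not loop insertions contribute on the same footing as renormalon chains. Section \ref{choice} shows that a two-loop calculation cannot put them on that footing. Their contribution changes by an amount of order one between representations that give the same two-loop cross section. This is distinct from the $20\%$ uncertainty usually attributed to higher loops \cite{dok}.

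For massless partons the change is a constant factor, which a fit of $\cA_1$ absorbs, so ratios of power corrections are unaffected. For massive partons it affects the shape as well. The number (\ref{cv}) should be read with this in mind. The on-axis result and the failure of universality do not depend on this choice.

Finally, we have not resummed the logarithms of $\as$ that produce the anomalous scaling of \cite{dh,anom}. Nor have we included hadron masses or the weak decays of the heavy quarks. A comparison with data would need all three.

\appendix

\section{Appendix --- two-gluon integrals}\label{appA}

We cut the $\by$ integrals off at a large radius. Moving the centre of the cut-off changes them by polynomials in $t$. We may therefore average each term that has only one denominator, or only $D_j$ and $B_j$, over the azimuth about $\bx_j$. In particular,
\begin{equation}\label{avg}
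\frac{B_i}{B_j}\simeq\frac{b_j}{B_j}\,,\qquad \frac{D_i}{B_j}\simeq\frac{b_j-t}{B_j}\,.
\end{equation}

In $U\cdot U$ substitute $\br_j^2=B_j-a_j-t$ and $2\br_1\cdot\br_2=B_1+B_2-X-2t$. With (\ref{avg}) this gives
\begin{align}\label{UU}
U\cdot U\simeq{}&\frac{-8X^2-32Xt+16(a_1+a_2)t-16t^2}{B_1B_2}\nonumber\\
&+\sum_j\left[\frac{16a_j^2+16a_jt+8t^2}{B_j^2}+\frac{8b_j}{B_j}\right].
\end{align}

The last term of (\ref{wg}) does not depend on $t$. In the middle term, the pieces with denominator $D_jB_j$ are odd in $\br_j$ and drop out. What remains is
\begin{equation}
4\sum_j\frac{(D_i-D_j-b_j)(D_i+D_j-X)+t\,(D_i-D_j+b_i)}{D_iB_j}\,.
\end{equation}
Set $D_j=B_j-t$ and discard the terms with no $B_j$ in the denominator. By (\ref{avg}) the sum becomes
\begin{equation}\label{cross}
\sum_j\left[-\frac{4X}{B_j}+\frac{4(Xb_j-2\tau t)}{D_iB_j}\right].
\end{equation}

The first line of (\ref{UU}) gives the $\Phi_n$ terms of (\ref{Lg}), by (\ref{BB}). The terms with a single denominator $B_j$ or $B_j^2$ give, by (\ref{basic}),
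\begin{equation}\label{single}
\pi^2\rho_j\,(4a_j-8b_j+4X)\,.
\end{equation}

For the mixed term we use
\begin{equation}
\int\frac{d^2y}{D_iB_j}=\pi\int_0^1\frac{d\alpha}{\Delta_j+\alpha t}\,.
\end{equation}
Insert a factor $s^\epsilon$, separately in the $t^0$ and $t^1$ terms. Exchange the $s$ and $\alpha$ integrals for values of $\epsilon$ where they converge, and continue to $\epsilon=0$. The result is
\begin{equation}
2\pi^2\,\fp\int_0^1d\alpha\,\frac{Xb_j+2\tau\Delta_j/\alpha}{\sqrt{\alpha\Delta_j}}=8\pi^2\,(x^2\Psi_j-\tau\rho_j)\,.
\end{equation}
Here we integrated $\alpha^{-3/2}\sqrt{\Delta_j}$ by parts, and used $\Delta_j'=b_i-2\alpha x^2$ and $Xb_j+2\tau b_i=4x^2a_i$. Adding (\ref{single}) completes (\ref{Lg}). Massless partons are obtained as limits.

\section{Appendix --- virtual diagrams}\label{appB}

\subsection*{The integrand}

We follow the separation into one-line and two-line terms of \cite{cg2}. Suppose a gluon of momentum $l$ and colour $b$ is exchanged between lines $i$ and $j$, and the real gluon, of colour $a$, is emitted from line $i$. Subtract the product of the tree current and the one-loop hard amplitude. The two orderings on line $i$ then leave
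\begin{equation}\label{comm}
-\frac{[T_i^a,T_i^b]}{p_i\cdot k_1}\left(\frac1{p_i\cdot l}-\frac1{p_i\cdot(l+k_1)}\right).
\end{equation}
The first term gives a gauge-invariant, $t$-independent contribution, which supplies the subtraction at $t=0$. The second combines with emission from line $j$ and with the three-gluon diagram to give the current
\begin{equation}
\frac{g^3}{2}\,if^{abc}\sum_{i\ne j}T_i^bT_j^c\,I_{ij}\,,\qquad
I_{ij}=\int\frac{d^4l_1}{i(2\pi)^4}\,\frac{\Gamma_{ij}}{l_1^2\,l_2^2\;p_i\cdot l_1\;p_j\cdot l_2}\,.
\end{equation}
Here $l_1+l_2=k_1$, every denominator carries $+i0$, and
\begin{align}
\Gamma_{ij}={}&p_i\cdot p_j\left[(l_1-l_2)\cdot\varepsilon-l_1^2\,\frac{p_i\cdot\varepsilon}{p_i\cdot k_1}+l_2^2\,\frac{p_j\cdot\varepsilon}{p_j\cdot k_1}\right]\nonumber\\
&+2\,(p_j\cdot\varepsilon\;p_i\cdot k_1-p_i\cdot\varepsilon\;p_j\cdot k_1)\,.
\end{align}
This has the form of the Lipatov vertex \cite{lip}, and it vanishes for $\varepsilon=k_1$.

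All the remaining terms involve one hard momentum only. At fixed $m^2$, colour conservation puts them in the form $C_A\sum_iT_i^a\,f(a_i/t)\,p_i\cdot\varepsilon/p_i\cdot k_1$. They must be gauge invariant by themselves, so $f$ is constant and does not contribute to (\ref{Ldef}).

Take $\varepsilon\cdot p={\bf p}_\perp\cdot{\bf e}$, and put $\bx_{ij}=\bx_i-\bx_j$. Using $if^{abc}T_i^aT_i^b=-\frac12C_AT_i^c$, the interference with the tree current for one dipole is
\begin{equation}\label{interf}
g^4C_A\,(-\bT_i\cdot\bT_j)\,{\rm Re}\,\frac{\bx_{ij}\cdot{\bf I}_{ij}}{\omega}\,.
\end{equation}

Let $l_1^+=\kappa>0$ and ${\bf l}_{1\perp}=\kappa\by$, so that again $m^2=2\omega\kappa$. The only pole in the upper half of the $l_1^-$ plane is at $p_j\cdot l_2=0$. At this pole
\begin{equation}
l_2^2=-\kappa^2D_j\,,\qquad l_1^2=\kappa^2(t-D_j)\,,\qquad p_i\cdot l_1=\tfrac12\kappa(t+A)\,,
\end{equation}
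and the vertex is $\kappa\,{\bf N}\cdot{\bf e}$, with ${\bf N}=-X\br_i+(XD_j/t-t)\,\bx_{ij}$. This region therefore contributes
\begin{equation}
{\bf I}_{ij}=\int\frac{2\,d\kappa\,d^2y}{(2\pi)^3\kappa^2}\,\frac{\bf N}{D_j(t-D_j+i0)(t+A+i0)}\,.
\end{equation}
The region $l_1^+<0$ adds the term with $i\leftrightarrow j$ to (\ref{interf}). Comparing with the measure (\ref{ps}), and using $2\bx_{ij}\cdot\br_i=A+b_i$, we obtain (\ref{wv}).

\subsection*{The integral}

Partial fractions in $t$ turn each term of the sum in (\ref{wv}) into
\begin{equation}\label{pf}
-\frac{x^2}{D_j}+\frac{\tau D_j+\frac12X(b_j-D_i)}{D_i\,(t-D_j+i0)}-\frac{\tau A^2+\frac12Xb_iA+Xx^2D_j}{D_iD_j\,(t+A+i0)}\,.
\end{equation}
The first term is independent of $t$. The second has no real finite part, since for $D>0$ the principal value of $\int_0^\infty ds/(s^2-D)$ and the finite part of $\int_0^\infty ds\,\ln|s^2-D|$ both vanish.

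In the third term $A$ depends only on the component of $\by$ along $\bx$, and linearly so. Integrate over the other component, and use $dy_\parallel=dA/2x$. The $\by$ integral of this term becomes
\begin{equation}\label{spec}
-\pi\int_{-\infty}^\infty\frac{dA}{t+A+i0}\left[\frac{\frac12Xb_i+\tau A}{\sqrt{A^2-2b_jA+\lambda}}+\frac{\frac12Xb_j-\tau A}{\sqrt{A^2+2b_iA+\lambda}}\right].
\end{equation}
The real part of the $s$ integral is $\pi\,\Theta(A)/2\sqrt A$. After relabelling the second fraction in the sum over $j$, we have
\begin{equation}
L_v^{(0)}=-4\pi^2\sum_j\int_0^\infty\frac{dA}{\sqrt A}\sum_\pm\frac{\frac12Xb_i\pm\tau A}{\sqrt{A^2\mp2b_jA+\lambda}}\,.
\end{equation}
The substitution $A=\sqrt\lambda\,\tan^2(\vartheta/2)$ gives
\begin{equation}
\fp\int_0^\infty\frac{\{A^{-1/2},\,A^{1/2}\}\,dA}{\sqrt{A^2-2b_jA+\lambda}}=\big\{2\lambda^{-1/4}K_j\,,\;\lambda^{1/4}(2K_j-4E_j)\big\}\,,
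\end{equation}
and (\ref{Lv0}) follows.

For massless partons the bracket in (\ref{spec}) is $x^2\,\Theta(x^2-|A|)$, so the real part of (\ref{spec}) is $-\pi x^2\ln|(t+x^2)/(t-x^2)|$. The second term of (\ref{pf}) has azimuthal average $-x^2\,\Theta(D_j-x^2)/(t-D_j)$, and gives $-\pi x^2\ln|1-t/x^2|$ after subtraction at $t=0$. The total for $w_v$ is $-16\pi x^2\ln(1+t/x^2)$, which is $8\pi x^2h_0$.

\section{Appendix --- rapidity integrals}\label{appC}

\subsection*{Abelian term}

In the variables (\ref{circle}) we have $X=2(1-x_1x_2)$ and $\Delta_1=1-u^2$, where $u=\alpha x_1+(1-\alpha)x_2$. Hence
\begin{align}
L_q&=\frac{16\pi^2}{x}\int_{x_1}^{x_2}du\,\sqrt{1-u^2}\,(x_1x_2-u^2)\nonumber\\
&=\frac{16\pi^2}{\sinh2\eta}\int_{-\eta}^{\eta}d\zeta\,\big[(\cosh^2Y+\sinh^2\eta)\sech^5(Y+\zeta)\nonumber\\
&\hspace{4.5cm}-\cosh2\eta\,\sech^3(Y+\zeta)\big]\,.
\end{align}
Define $J_n(\zeta)=\int dY\sech Y\,\sech^n(Y+\zeta)$ and $H_n=\int_{-\eta}^\eta J_n\,d\zeta$. Then
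\begin{equation}\label{Iq}
\int\frac{dY\,L_q}{\cosh Y}=\frac{16\pi^2}{\sinh2\eta}\Big[\frac83\sinh\eta+H_5\sinh^2\eta-H_3\cosh2\eta\Big]\,.
\end{equation}
Now $J_1=2\zeta/\sinh\zeta$, and the others follow from $2J_3=J_1-J_1''$ and $12J_5=9J_3-J_3''$. This gives
\begin{align}
H_3&=2\int_0^\eta\frac{u\,du}{\sinh u}+\frac{2(\eta\coth\eta-1)}{\sinh\eta}\,,\\
H_5&=\frac34H_3+\frac1{3\sinh\eta}-\frac{\eta\coth\eta-1}{\sinh^3\eta}\,.
\end{align}
Multiplying (\ref{Iq}) by $-3/128\pi^2$ yields (\ref{Mab}).

\subsection*{Small quark mass}

As either $a_j$ tends to zero, $\cL$ approaches its limit with corrections of order $a_j\ln a_j$. Up to terms of order $\eta e^{-2\eta}$, we may therefore treat each hemisphere in $\cM(v)-\cM$ as a heavy--light dipole and replace $\sech Y$ by $2e^{-|Y|}$.

For $Y>0$ put $e^{Y-\eta}=\tan\phi$, $k=\cos\phi$ and $k'=\sin\phi$. Then $x=2k^2$, $X=4k^2$, $\rho_1=2kk'$ and $\rho_2=0$, and
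\begin{equation}\label{T}
\cM(v)-\cM=\frac{e^{-\eta}}{8\pi^2\beta_0}\,T[\cL]\,,\qquad T[f]=\fp\int_0^{\pi/2}\frac{d\phi}{\sin^2\phi}\,f\,.
\end{equation}
The finite part removes the pole at $\phi=0$, and this is equivalent to subtracting the massless value.

Let $\psi=\pi-2\phi$ and $u=\cos\psi=1-2k^2$. Let the elliptic integrals have modulus $k$, or $k'$ if primed. The three functions reduce to
\begin{align}
\frac{L_q}{\pi^2}={}&\frac{u\,(8\psi-4\sin2\psi)-2\psi+\frac12\sin4\psi}{1-u}\,,\\
\frac{L_g}{\pi^2}={}&(12u-4)\psi-4u(3-u)\sin\psi+12\sin^3\psi-\frac{3\psi-2\sin2\psi+\frac14\sin4\psi}{1-u}\nonumber\\
&-64k^3u\,(1-k')+64k^3\,(k'^2K-uE)\,,\\
\frac{L_v^{(0)}}{\pi^2}={}&64k^3u-64k^3(k'^2K-uE)-64k^3(k^2K'+uE')\,.
\end{align}

For the trigonometric terms the measure in (\ref{T}) is $d\psi/(1+u)$, and the antiderivatives are elementary. For the terms proportional to $k^3$ it is convenient to use $k^3d\phi/\sin^2\phi=(1-k'^2)\,dk'/k'^2$. The moments needed are
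\begin{align}
\int_0^1dk'\,\{K,\;k'^2K,\;E,\;k'^2E\}&=\frac{\pi^2}{64}\,\{16,\;4,\;8,\;3\}\,,\\
\int_0^1dk'\,\{K',\;k'^2K',\;E',\;k'^2E'\}&=\Big\{2G,\;\frac{1+2G}{4},\;\frac{1+2G}{2},\;\frac{5+2G}{16}\Big\}\,,
\end{align}
together with $\fp\int_0^1E\,dk'/k'^2=0$ and $\int_0^1(K'-E')\,dk'/k'^2=1$.

With a cut-off $\phi>\delta$, and keeping the groups of terms in the order written above, we find
\begin{align}
T[L_q]/\pi^2&=32\,,\\
T[L_g]/\pi^2&=(6\pi^2+24-64\ln\delta)+\Big(64\ln\delta-\frac{448}{3}\Big)-6\pi^2=-\frac{376}{3}\,,\\
T[L_v^{(0)}]/\pi^2&=\frac{640}{3}+6\pi^2+(48G-136)\,,\\
T[x^3]&=-\frac{15\pi}{2}\,.
\end{align}
Substituting these into (\ref{T}) and using (\ref{Lv}) gives (\ref{slope}) and (\ref{cv}). The value of $T[L_q]$ agrees with the expansion of (\ref{Mab}).

\end{document}
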